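\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dq}[1]{\langle #1\rangle}

\begin{document}

\title[Large data for the multi-class LWR model]{Entropy Solutions with Large Data for the Multi-Class LWR Traffic Flow Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multi-class Lighthill--Whitham--Richards model with an arbitrary number of vehicle classes is studied. We prove that every Riemann problem has an entropy solution. This holds for all maximal speeds and all Lipschitz, non-increasing speed laws that vanish at the jam density. The data may contain vacuum, jams and absent classes, where strict hyperbolicity can fail. The solution is the limit of a self-similar relaxation model in which the averaged density has a bounded number of monotonicity intervals. For the Cauchy problem with a concave fundamental diagram, we prove global existence for data of arbitrarily large total variation, provided that overtaking is slow. This covers classes with close speeds, and classes with arbitrary speeds in heavy congestion.
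\end{abstract}

\maketitle

\section{Introduction}

The Lighthill--Whitham--Richards model (LWR model) \cite{LW,Ri} describes traffic on a road by a single density, so all vehicles at one place have the same speed. Wong and Wong \cite{WW} and Benzoni-Gavage and Colombo \cite{BC} extended it to $n$ classes of vehicles which overtake each other. The class densities $U=(\rho_1,\dots,\rho_n)$ solve
\begin{equation}\label{eq:model}
	\partial_t\rho_i+\partial_x\big(v_i\,\rho_i\,\psi(\rho)\big)=0,\qquad \rho=\rho_1+\dots+\rho_n,\qquad t>0,\ x\in\R,\ i=1,\dots,n.
\end{equation}
Here $0<v_1<\dots<v_n$ measure the maximal speeds and $\psi$ is the speed law. We denote the flux by $F(U)$. The state space is the simplex
\[
	\Sigma=\{U\in\R^n\,|\,\rho_i\ge0,\ \rho\le1\}.
\]

Benzoni-Gavage and Colombo \cite{BC} found a convex entropy for \eqref{eq:model}. They also showed that strict hyperbolicity fails at umbilic points on the boundary of $\Sigma$, and they investigated the case $n=2$, partly by numerical experiments. The eigenvalues and elementary waves for general $n$ were analysed by Zhang, Liu, Wong and Dai \cite{ZLWD}, see also Donat and Mulet \cite{DM}. Near a strictly hyperbolic state, Glimm's theorem \cite{Gl} gives global solutions for data of small total variation.

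Results for large data concern related systems. For the law $\psi=1/(1+\rho)$, which has no jam density, \eqref{eq:model} is the system of Langmuir chromatography \cite{RAA}. It belongs to the Temple class \cite{Te} and has a kinetic formulation \cite{JPP}. A model with $n$ populations and no overtaking is treated in \cite{MM}. Non-local and kinetic multi-class models are studied in \cite{CG} and \cite{MGK}. For \eqref{eq:model} with $n\ge3$ and a standard law such as $\psi=1-\rho$, we know of no existence theorem for large data, even for the Riemann problem. The equations for Riemann invariants and entropies are overdetermined when $n\ge3$, so the usual tools for $2\times2$ systems are not available.

We use the following assumptions on the speed law:
\begin{enumerate}[label={\bf($\boldsymbol\psi$.\arabic*)}]
	\item\label{A1} $\psi\colon[0,1]\to[0,\infty)$ is Lipschitz continuous and non-increasing, and $\psi(1)=0$;
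	\item\label{A2} $\psi\in C^\infty([0,1])$, and $\psi'<0$, $(\rho\,\psi(\rho))''<0$ on $[0,1]$.
\end{enumerate}
With $e(r)=r\log r-r$ and $\Psi(r)=r\psi(r)-\int_0^r\psi$, the entropy pair of \cite{BC} is
\begin{equation}\label{eq:entropy}
	\eta(U)=\sum_{i=1}^n\frac{e(\rho_i)}{v_i},\qquad Q(U)=\psi(\rho)\sum_{i=1}^ne(\rho_i)+\Psi(\rho).
\end{equation}

\begin{definition}\label{def:solution}
Let $U_0\colon\R\to\Sigma$ be measurable. A measurable map $U\colon(0,\infty)\times\R\to\Sigma$ is an entropy solution with initial data $U_0$ if
\begin{gather*}
	\int_0^\infty\!\!\int_\R U\,\partial_t\phi+F(U)\,\partial_x\phi\dd x\dd t+\int_\R U_0\,\phi(0,x)\dd x=0,\\
	\int_0^\infty\!\!\int_\R \eta(U)\,\partial_t\phi+Q(U)\,\partial_x\phi\dd x\dd t+\int_\R \eta(U_0)\,\phi(0,x)\dd x\ge0
\end{gather*}
for all $\phi\in C_c^\infty(\R^2)$ with $\phi\ge0$.
\end{definition}

Our first result settles the existence question for the Riemann problem.

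\begin{theorem}\label{thm:Riemann}
Let \ref{A1} hold, and let $n\ge1$ and $0<v_1<\dots<v_n$ be arbitrary. For all $U^-,U^+\in\Sigma$ there is a self-similar entropy solution $U(x/t)$ with initial data $U_0(x)=U^\pm$ for $\pm x>0$. Its total density satisfies $\TV\rho\le2n+1$.
\end{theorem}

For the proof we let the drivers react to an exponential average of the density ahead, taken over a distance proportional to $t$. Regularizations that preserve self-similarity are used by Dafermos \cite{Da73} and, for weak waves in general systems, by Tzavaras \cite{Tz}. Look-ahead averages are used in \cite{BG,CG}. The relaxation form of the exponential average and its use for entropy inequalities are due to Bressan and Shen \cite{BS1,BS2}. The main observation here is that the derivative of the averaged density solves a scalar, linear, homogeneous differential equation outside at most $2n$ points. It can change sign only at these points. No information on eigenvalues or wave curves is needed.

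We turn to the Cauchy problem, with $n\ge2$. We rescale time so that $v_1=1$ and write
\begin{equation}\label{eq:speeds}
	v_i=1+\theta a_i,\qquad 0=a_1<a_2<\dots<a_n,\qquad 0<\theta\le1.
\end{equation}
Every choice of speeds has this form with $\theta=1$.

\begin{theorem}\label{thm:Cauchy}
Let \ref{A1} and \ref{A2} hold, and fix $a_1,\dots,a_n$ and $\kappa\in(0,1)$. There are $\delta,C>0$ with the following property. Let $\theta\in(0,1]$, and let $U_0\in BV(\R,\Sigma)$ have total density $\rho_0$ and satisfy
\[
	\rho_{0,i}\ge\kappa\quad\text{for all }i,\qquad \psi(\rho_0)\ge\kappa h,\qquad\text{where } h=\sup\psi(\rho_0)>0 .
\]
Put $V_0=\TV U_0+h^{-1}\TV\psi(\rho_0)$. If
\begin{equation}\label{eq:small}
	\theta h\,(1+V_0)\le\delta,
\end{equation}
then there is a global entropy solution with initial data $U_0$. For a.e.\ $t>0$ it satisfies
\[
	\TV U(t)+h^{-1}\TV\psi(\rho(t))\le CV_0,\qquad \rho_i\ge1/C,\qquad h/C\le\psi(\rho)\le Ch .
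\]
\end{theorem}

Up to the factor $a_n$, the number $\theta h$ is the largest initial speed at which one vehicle overtakes another. Condition \eqref{eq:small} has the same form as the condition of Nishida and Smoller \cite{NS} for nearly isothermal gas flow, and we follow their strategy of perturbing the Glimm functional of a limit system. There are two regimes in which \eqref{eq:small} allows large jumps and large total variation.
\begin{enumerate}[label=(\roman*)]
	\item \emph{Close speeds.} Let $U_0$ be any function of bounded variation with values in a compact subset of the interior of $\Sigma$. Then \eqref{eq:small} holds for all small $\theta$.
	\item \emph{Heavy congestion.} Let the speeds be arbitrary. Fix class fractions $\rho_{0,i}/\rho_0$ and a relative speed profile $\psi(\rho_0)/h$ which have bounded variation and are bounded away from zero. Then \eqref{eq:small} holds for all small $h$.
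\end{enumerate}
The limit $\theta h\to0$ is singular, because $n-1$ characteristic speeds coalesce. We show that the wave curves nevertheless have a regular limit. They become the coordinate lines of a chart given by the mean speed and by the root variables of chromatography \cite{RAA}.

Some comments on the scope are in order. Assumption \ref{A1} includes triangular and non-concave fundamental diagrams. Assumption \ref{A2} includes Greenshields' law $\psi=1-\rho$ and is used only for Theorem~\ref{thm:Cauchy}. That theorem is a partial answer to the existence question for the Cauchy problem: we do not remove \eqref{eq:small} or the lower bounds on the data. Neither theorem asserts uniqueness.

\subsection{Outline of the paper}
Section 2 contains the properties of shocks and rarefactions which hold for all speeds. In Section 3 we construct solutions of the relaxation model, and in Section 4 we pass to the limit and prove Theorem~\ref{thm:Riemann}. In Section 5 we describe the wave curves and their interactions when overtaking is slow. Theorem~\ref{thm:Cauchy} is proved in Section 6. Section 7 lists open questions.

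\section{The Multi-Class LWR Model}

\subsection{Introductory remarks}

\subsubsection*{Notation}
We write $|\cdot|$ for the $\ell^1$ norm on $\R^n$, and $[X]=X^+-X^-$ for the jump of a quantity between a left and a right state. We extend $\psi$ by zero to $(1,\infty)$. If $\ell$ is the Lipschitz constant of $\psi$, then $\psi(r)\le\ell(1-r)$ on $[0,1]$, and $F$ is Lipschitz continuous on $\Sigma$ with constant $2v_n\ell$.

\subsubsection*{Self-similar solutions}
Let $U\colon\R\to\Sigma$ be a function of $\xi=x/t$ which equals $U^\pm$ for large $\pm\xi$. It defines an entropy solution of the Riemann problem if and only if
\begin{equation}\label{eq:selfsimilar}
	\big((v_i\psi(\rho)-\xi)\,\rho_i\big)'+\rho_i=0,\qquad \big(Q(U)-\xi\,\eta(U)\big)'+\eta(U)\le0\qquad\text{in }\mathcal D'(\R).
\end{equation}

\subsubsection*{The spacing function}
Under \ref{A2} we define $S$ on $[0,\psi(0))$ by $S(\psi(\rho))=1/\rho$. It is smooth, $S(0)=1$, and
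\begin{equation}\label{eq:S}
	S'(\psi(\rho))=-\frac1{\rho^2\psi'}>0,\qquad S''(\psi(\rho))=\frac{(\rho\psi)''}{(\rho\psi')^3}>0 .
\end{equation}

\subsection{Shocks and rarefactions}

In every family, and for waves of any size, admissibility can be read off from the total density. Related computations can be found in \cite{BC,ZLWD}.

\begin{lemma}\label{lem:waves}
Let \ref{A1} and \ref{A2} hold, and consider states in the interior of $\Sigma$.
\begin{enumerate}[label=(\roman*)]
	\item If $[F(U)]=\lambda[U]$ and $\rho^-<\rho^+$, then $[Q]-\lambda[\eta]<0$.
	\item Let a smooth curve be tangent to an eigenvector of $DF$ with smooth eigenvalue $\lambda$, and let $\rho$ have a negative derivative along it. Then $\lambda$ has a positive derivative along it.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(i)} Put $\varphi^\pm=\psi(\rho^\pm)$, so that $\varphi^+<\varphi^-$. The number $j_i=\rho_i^\pm(v_i\varphi^\pm-\lambda)$ is the same on both sides. It is not zero, since $\varphi^+\ne\varphi^-$. The affine function $(v_i\varphi-\lambda)/j_i$ equals $1/\rho_i^\pm$ at $\varphi^\pm$, so it is positive on $[\varphi^+,\varphi^-]$. Let
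\[
	R(\varphi)=\sum_{i=1}^n\frac{j_i}{v_i\varphi-\lambda}.
\]
The harmonic mean of positive numbers is concave, hence $1/R$ is concave. It agrees with the strictly convex function $S$ at $\varphi^\pm$. Therefore $R<1/S$ between these points, and
\[
	[Q]-\lambda[\eta]=\sum_{i=1}^n\frac{j_i}{v_i}\,[\log\rho_i]+[\Psi(\rho)]
	=\int_{\varphi^-}^{\varphi^+}\Big(\frac1{S(\varphi)}-R(\varphi)\Big)\dd\varphi<0 .
\]

\textit{(ii)} Parametrize the curve by $\rho$ and put $r_i=\mathrm d\rho_i/\mathrm d\rho$, $d_i=v_i\psi-\lambda$. The eigenvector equation is $d_ir_i=-\psi'v_i\rho_i$. Hence $d_i\neq0$, and $\sum_ir_i=1$ gives $\sum_iv_i\rho_i/d_i=-1/\psi'$. We differentiate this identity and use $v_i/d_i=-r_i/(\psi'\rho_i)$. Since $\sum_ir_i^2/\rho_i\ge1/\rho$ by the Cauchy--Schwarz inequality, we obtain
\[
	(\psi')^2\,\frac{\mathrm d\lambda}{\mathrm d\rho}\,\sum_{i=1}^n\frac{v_i\rho_i}{d_i^2}
	=\psi''+2\psi'\sum_{i=1}^n\frac{r_i^2}{\rho_i}\le\psi''+\frac{2\psi'}\rho<0 .\qedhere
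\]
\end{proof}

\section{A Self-Similar Relaxation Model}

In this section and the next we assume only \ref{A1}. We fix $U^\pm\in\Sigma$ and set
\[
	L=2v_n\ell+1,\qquad j_i^-=\big(v_i\psi(\rho^-)+L\big)\rho_i^-\ge0,\qquad j_i^+=\big(v_i\psi(\rho^+)-L\big)\rho_i^+\le0 .
\]
From $\psi(\rho^-)\le\ell(1-\rho^-)$ and $L>v_n\ell$ we get
\begin{equation}\label{eq:boundary}
	\frac1L\sum_{i=1}^nj_i^-\le1,\qquad \frac{|j_i^+|}L\le\rho_i^+ .
\end{equation}

\subsection{Definition of the model}

For $\nu>0$ we look for densities $\rho_i$ and an averaged density $q$ on $[-L,L]$ with
\begin{equation}\label{eq:relax}
\begin{cases}
	j_i'=-\rho_i,\qquad j_i=(v_i\psi(q)-\xi)\,\rho_i,\qquad & j_i(\pm L)=j_i^\pm,\\
	\nu q'=q-\rho, & q(L)=\rho^+ .
\end{cases}
\end{equation}

We first solve the transport equations for a given Lipschitz function $\varphi\colon[-L,L]\to[0,\psi(0)]$ in place of $\psi(q)$. The relative speed $d_i(\xi)=v_i\varphi(\xi)-\xi$ is positive for $\xi<0$ and negative at $\xi=L$. Let $\alpha_i\le\beta_i$ be its first and its last zero. Both lie in $[0,L)$. We define
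\begin{equation}\label{eq:j}
	j_i(\xi)=
	\begin{cases}
		j_i^-\exp\big(-\int_{-L}^\xi d_i^{-1}\big) &\text{if }\xi<\alpha_i,\\
		0 &\text{if }\alpha_i\le\xi\le\beta_i,\\
		j_i^+\exp\big(\int_\xi^L d_i^{-1}\big) &\text{if }\xi>\beta_i,
	\end{cases}
	\qquad\qquad \rho_i[\varphi]=-j_i' .
\end{equation}
Thus vehicles of class $i$ from the left fill $[-L,\alpha_i)$, those from the right fill $(\beta_i,L]$, and the class is absent in between.

\begin{lemma}\label{lem:transport}
The functions $j_i$ and $\rho_i=\rho_i[\varphi]$ have the following properties.
\begin{enumerate}[label=(\roman*)]
	\item $j_i$ is absolutely continuous, $\rho_i\ge0$, and $j_i=d_i\rho_i$ almost everywhere.
	\item $\rho_i$ vanishes on $(\alpha_i,\beta_i)$. Outside $[\alpha_i,\beta_i]$ it is locally Lipschitz continuous, and
	\begin{equation}\label{eq:rhoprime}
		d_i\,\rho_i'=-v_i\,\rho_i\,\varphi'\qquad\text{almost everywhere}.
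	\end{equation}
	\item If Lipschitz functions $\varphi^k$ with values in $[0,\psi(0)]$ converge uniformly to $\varphi$, then $\rho_i[\varphi^k]\to\rho_i[\varphi]$ in $L^1(-L,L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d_i$ is Lipschitz continuous, the integrals in \eqref{eq:j} diverge at $\alpha_i$ and $\beta_i$. So $j_i$ is continuous and non-increasing, and it is of class $C^1$ outside two points. This gives \textit{(i)}. Differentiating $d_i\rho_i=j_i$ gives \textit{(ii)}.

In \textit{(iii)}, formula \eqref{eq:j} shows pointwise convergence outside $[\alpha_i,\beta_i]$. Hence $(\rho_i[\varphi]-\rho_i[\varphi^k])_+\to0$ in $L^1$ by dominated convergence. All the functions have the same integral $j_i^--j_i^+$, so the negative part tends to zero as well.
\end{proof}

\subsection{Existence and uniform bounds}

\begin{proposition}\label{prop:relax}
Let \ref{A1} hold. For every $\nu>0$, problem \eqref{eq:relax} has a solution with $q$ Lipschitz continuous and $\rho_i=\rho_i[\psi(q)]$. It satisfies
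\begin{enumerate}[label=(\roman*)]
	\item $0\le q\le1$ and $0\le\rho_i\le1$;
	\item $\TV q\le2n+1$;
	\item the entropy inequality
	\[
		\Big(\psi(q)\sum_{i=1}^ne(\rho_i)+\Psi(q)-\xi\,\eta(U)\Big)'+\eta(U)\le0\qquad\text{in }\mathcal D'(-L,L).
	\]
\end{enumerate}
\end{proposition}

\begin{proof}~

\noindent\underline{Step 1:} A truncated problem.
Let $\mathcal C$ be the set of functions $q\colon[-L,L]\to[0,n+1]$ with Lipschitz constant at most $(n+1)/\nu$. It is convex and compact in the uniform norm. For $q\in\mathcal C$ put $\rho=\sum_i\rho_i[\psi(q)]$ and
\[
	(\mathcal Tq)(\xi)=\exp\Big(\frac{\xi-L}\nu\Big)\rho^++\frac1\nu\int_\xi^L\exp\Big(\frac{\xi-\zeta}\nu\Big)\min\{\rho(\zeta),n+1\}\dd\zeta .
\]
Then $\mathcal T$ maps $\mathcal C$ into itself, and it is continuous by Lemma~\ref{lem:transport}~\textit{(iii)}. Schauder's theorem gives a fixed point $q$. With $\varphi=\psi(q)$ it satisfies
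\[
	\nu q'=y:=q-\min\{\rho,n+1\},\qquad q(L)=\rho^+ .
\]

\noindent\underline{Step 2:} Piecewise monotonicity.
Let $\mathcal N=\{\alpha_i,\beta_i\,|\,i=1,\dots,n\}$, and let $I$ be a compact interval in $[-L,L]\setminus\mathcal N$. On $I$, each $\rho_i$ either vanishes or satisfies \eqref{eq:rhoprime} with $d_i$ bounded away from zero. Moreover $|\varphi'|\le\ell|y|/\nu$. Hence $y$ is Lipschitz continuous on $I$ and $|y'|\le C_I|y|$. By Gronwall's lemma, on each component of $[-L,L]\setminus\mathcal N$ the function $y$ either vanishes identically or has no zero. So $q$ is monotone on each of these at most $2n+1$ components. One of them contains $[-L,0)$.

\noindent\underline{Step 3:} We show that $q\le1$.
Let $\xi>0$, $\xi\notin\mathcal N$ and $q(\xi)>1$. Then $\varphi(\xi)=0$ and $d_i(\xi)=-\xi<0$, so $\xi>\alpha_i$ for all $i$. If $\xi<\beta_i$, then $\rho_i(\xi)=0$. If $\xi>\beta_i$, we use $0<-d_i(\zeta)\le\zeta$ for $\zeta\ge\xi$ in \eqref{eq:j} and obtain $|j_i(\xi)|\le|j_i^+|\,\xi/L$. By \eqref{eq:boundary} this means $\rho_i(\xi)\le\rho_i^+$. Summing over $i$ gives $\rho(\xi)\le1$, and so $y(\xi)>0$.

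Thus $q$ increases wherever it exceeds $1$ in $[0,L]$. Since $q(L)\le1$, we have $q\le1$ on $[0,L]$.

On $[-L,0]$ the function $q$ is monotone, so it remains to bound $q(-L)$. Suppose that $q(-L)>1$. Then $d_i(-L)=L$, and $\rho(-L)\le1$ by \eqref{eq:boundary}. Hence $y(-L)>0$. By Step~2, $q$ increases on $[-L,0]$, which contradicts $q(0)\le1$. Therefore $q\le1$ everywhere. Together with Step~2 this proves \textit{(ii)}.

\noindent\underline{Step 4:} We show that $\rho_i\le1$.
We have $\rho_i(-L)\le j_i^-/L\le1$ and $\rho_i(L)=\rho_i^+\le1$. On the set $\{\rho_i>1\}$, Step~3 gives $y<0$, and hence $\varphi'\ge0$ almost everywhere. By \eqref{eq:rhoprime}, on this set $\rho_i'\le0$ to the left of $\alpha_i$ and $\rho_i'\ge0$ to the right of $\beta_i$. In view of the values at $\pm L$, the set is empty. This proves \textit{(i)}. In particular $\rho\le n$, so the truncation is inactive and \eqref{eq:relax} holds.

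\noindent\underline{Step 5:} The entropy inequality.
Where $\rho_i>0$ we have $d_ie(\rho_i)=j_i(\log\rho_i-1)$. With \eqref{eq:rhoprime} this gives
\[
	\big(d_i\,e(\rho_i)\big)'+e(\rho_i)=-v_i\,\rho_i\,\varphi'
\]
outside the points $\alpha_i,\beta_i$. The identity is trivial on the intervals where $\rho_i$ vanishes. It holds in $\mathcal D'(-L,L)$, because $d_ie(\rho_i)$ is continuous at $\alpha_i$ and $\beta_i$. We divide by $v_i$ and sum over $i$. Since $\rho=q-\nu q'$ and $q'\varphi'\le0$, the right-hand side becomes
\[
	-\rho\,\varphi'=-q\,\varphi'+\nu\,q'\varphi'\le-\big(\Psi(q)\big)' .
\]
This is \textit{(iii)}.
\end{proof}

\section{Existence for the Riemann Problem}

\begin{proof}[Proof of Theorem~\ref{thm:Riemann}]
Let $q^\nu,\rho_i^\nu,j_i^\nu$ be given by Proposition~\ref{prop:relax}.

\noindent\underline{Step 1:} Weak limit.
By Helly's theorem and the Arzel\`a--Ascoli theorem, there is a sequence $\nu\to0$ along which
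\[
	q^\nu\to q\ \text{ pointwise},\qquad j_i^\nu\to j_i\ \text{ uniformly},\qquad \rho_i^\nu\rightharpoonup\rho_i:=-j_i'\ \text{ weakly-$*$ in }L^\infty .
\]
Moreover,
\[
	\|\rho^\nu-q^\nu\|_{L^1}=\nu\TV q^\nu\le(2n+1)\,\nu .
\]
Hence $\rho=\sum_i\rho_i=q$ almost everywhere. So $U=(\rho_1,\dots,\rho_n)$ takes values in $\Sigma$, and $\TV\rho\le2n+1$. We also get $j_i=d_i\rho_i$, where $d_i=v_i\psi(\rho)-\xi$.

\noindent\underline{Step 2:} Strong convergence.
At almost every point of $\{d_i\ne0\}$ we have $\rho_i^\nu=j_i^\nu/d_i^\nu\to\rho_i$. On $\{d_i=0\}$ the Lipschitz function $j_i$ vanishes almost everywhere, and so does its derivative $-\rho_i$. There the non-negative functions $\rho_i^\nu$ converge weakly to zero, hence in $L^1$. Thus $\rho_i^\nu\to\rho_i$ in $L^1(-L,L)$. We can pass to the limit in Proposition~\ref{prop:relax}~\textit{(iii)}, and \eqref{eq:selfsimilar} holds on $(-L,L)$.

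\noindent\underline{Step 3:} The end states.
Consider the Lipschitz function
\[
	g(\xi)=\big(j_i(\xi)\big)_{i=1}^n-F(U^-)+\xi U^-=F(U)-F(U^-)-\xi\,(U-U^-).
\]
It satisfies $g(-L)=0$ and $g'=U^--U$. For $\xi\le-L+\frac12$ the Lipschitz bound on $F$ gives $|g|\ge\frac12|U-U^-|=\frac12|g'|$. By Gronwall's lemma $g=0$, that is $U=U^-$, near $-L$. In the same way $U=U^+$ near $L$. After extending $U$ by these constants, \eqref{eq:selfsimilar} holds on $\R$.
\end{proof}

\section{Wave Curves for Slow Overtaking}

From now on we assume \ref{A1}, \ref{A2} and \eqref{eq:speeds}, and we put
\[
	\varepsilon=\theta h .
\]
The data of Theorem~\ref{thm:Cauchy} satisfy $h\le\psi(\kappa)$. All constants, including those in $O(\cdot)$ and the thresholds for $\varepsilon$, depend only on $\psi$, $a_1,\dots,a_n$ and $\kappa$.

\subsection{Adapted coordinates}

For a state in the interior of $\Sigma$, let $p_i=v_i\rho_i/\sum_jv_j\rho_j$ be the share of class $i$ in the total flux. The function $z\mapsto\sum_ip_i/(z-a_i)$ has exactly one root $z_k$ in each interval $(a_{k-1},a_k)$, $k=2,\dots,n$. Thus
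\begin{equation}\label{eq:roots}
	\sum_{i=1}^n\frac{p_i}{z-a_i}=\frac{\prod_{k=2}^n(z-z_k)}{\prod_{i=1}^n(z-a_i)},\qquad\quad
	p_i=\frac{\prod_{k=2}^n(a_i-z_k)}{\prod_{j\ne i}(a_i-a_j)} .
\end{equation}
So $(z_2,\dots,z_n)\mapsto p$ is a diffeomorphism from $\prod_k(a_{k-1},a_k)$ onto the open simplex of shares. We define
\begin{equation}\label{eq:gamma}
	\gamma=\sum_{i=1}^n\frac{p_i}{v_i}=\frac{\prod_{k=2}^n(1+\theta z_k)}{\prod_{i=1}^nv_i},\qquad
	c_i=\frac{\rho_i}\rho=\frac{p_i}{v_i\gamma},\qquad \bar a=\sum_{i=1}^na_ic_i .
\end{equation}
The product formula follows from \eqref{eq:roots} at $z=-1/\theta$. Note that $1/\gamma=1+\theta\bar a\in[1,v_n]$. The mean speed of the vehicles is $\psi(\rho)/\gamma$, and we write it as $hu$. Our coordinates are
\[
	w=(w_1,\dots,w_n)=(u,z_2,\dots,z_n),\qquad\text{with}\quad \psi(\rho)=hu\gamma,\quad \rho_i=\frac{c_i}{S(hu\gamma)} .
\]

The data of Theorem~\ref{thm:Cauchy} have $p_i\ge\kappa/(1+a_n)$. Hence they take values in a box $B^0=[\kappa,1+\theta a_n]\times Z$, where $Z$ is a fixed compact box in $\prod_k(a_{k-1},a_k)$. Let $B^j$ be the box obtained by moving each face of $B^0$ outwards by $jr$. We fix $r,\varepsilon_0>0$ so small that, for $\theta h\le\varepsilon_0$, all points of $B^5$ satisfy
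\[
	u\ge\kappa/2,\qquad hu\le\psi(\kappa/2),\qquad a_{k-1}+r\le z_k\le a_k-r .
\]
On $B^5$ the distance $|[w]|$ between two states is uniformly comparable to $|[U]|+h^{-1}|[\psi(\rho)]|$.

We write the jump conditions in Lagrangian form, as in \cite{Wa}. Let
\begin{equation}\label{eq:TGf}
	T=u\gamma\int_0^1S'(\tau hu\gamma)\dd\tau,\qquad G=\frac u{S(hu-\varepsilon u\bar a\gamma)},\qquad f_i=\gamma\,c_i\,(a_i-\bar a).
\end{equation}
Then $1/\rho=1+hT$, and $G=\rho u$ because $\gamma=1-\theta\bar a\gamma$. For a speed $\lambda$ put $s=\rho(\lambda-hu)$. We have
\begin{equation}\label{eq:lambda}
	\lambda=hu+s/\rho,\qquad \rho_i\big(v_i\psi(\rho)-\lambda\big)=\varepsilon Gf_i-sc_i .
\end{equation}
Since $\sum_if_i=0$ and $\sum_ic_i=1$, two states satisfy $[F(U)]=\lambda[U]$ if and only if $s$ is the same on both sides and
\begin{equation}\label{eq:RH}
	[u]+s\,[T]=0,\qquad \varepsilon\,[Gf]=s\,[c].
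\end{equation}
Conversely, every solution $s$ of \eqref{eq:RH} defines such a speed $\lambda$ through \eqref{eq:lambda}.

The pair $(c,f)$ has the structure known from Langmuir chromatography.

\begin{lemma}\label{lem:Temple}
Let two states differ only in the coordinate $z_k$. Then
\[
	[f]=\Lambda\,[c],\qquad\text{where}\quad\Lambda=\gamma^-(z_k^+-\bar a^-)=\gamma^+(z_k^--\bar a^+),
\]
and $[c]=[z_k]\,(\gamma^+/\gamma^-)\,(\partial_{z_k}c)^+$. In particular $\partial_{z_k}f=\gamma\,(z_k-\bar a)\,\partial_{z_k}c$.
\end{lemma}

\begin{proof}
By \eqref{eq:roots} we have $p_i^-(a_i-z_k^+)=p_i^+(a_i-z_k^-)$. Division by $v_i$ gives
\[
	\gamma^-c_i^-\,(a_i-z_k^+)=\gamma^+c_i^+\,(a_i-z_k^-).
\]
The sum over $i$ shows that the two expressions for $\Lambda$ agree. The displayed identity then reads $f_i^--\Lambda c_i^-=f_i^+-\Lambda c_i^+$. The formula for $[c]$ holds because $\gamma$ and $\gamma c$ are affine in $z_k$.
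\end{proof}

\subsection{The wave curves}

We denote by $\mathbf e_k$ the unit vectors of $\R^n$.

\begin{proposition}\label{prop:curves}
Let $\varepsilon$ be small. For $k=1,\dots,n$ and $w,w+\sigma\mathbf e_k\in B^3$ there are states
\[
	\Phi_k(\sigma,w)=w+\sigma\mathbf e_k+\varepsilon X_k(\sigma,w)
\]
with the following properties.
\begin{enumerate}[label=(\roman*)]
	\item $X_k$ is uniformly bounded in $C^{1,1}$, its $k$-th component is zero, and $X_k(0,w)=0$.
	\item For $\sigma<0$, the left state $w$ is joined to $\Phi_k(\sigma,w)$ by a shock which satisfies the entropy inequality. For $\sigma>0$ they are joined by a centred rarefaction. If $\sigma,\sigma'\ge0$, then $\Phi_k(\sigma',\Phi_k(\sigma,w))=\Phi_k(\sigma+\sigma',w)$.
	\item If $k<l$ and the right state of a $k$-wave is the left state of an $l$-wave, then all speeds in the $k$-wave are smaller than all speeds in the $l$-wave.
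\end{enumerate}
\end{proposition}

\begin{proof}
We extend $S$ smoothly across $0$. In Steps 1 and 2 we regard $\varepsilon$ in \eqref{eq:TGf} and \eqref{eq:RH} as a parameter independent of $\theta$ and $h$. All functions are then smooth near the compact set
\[
	\varepsilon=0,\qquad \theta\in[0,1],\quad h\in[0,\psi(\kappa)],\quad\theta h\le\varepsilon_0,\qquad w,\ w+\sigma\mathbf e_k\in B^4 .
\]
So the implicit function theorem gives uniform bounds. We look for right states of the form
\[
	w^+=w+\sigma(\mathbf e_k+\zeta),\qquad\zeta_k=0 .
\]
For a smooth function $Y$ of the state, the quotient $\dq Y=(Y(w^+)-Y(w))/\sigma$ is smooth also at $\sigma=0$, and $\partial_{\zeta_l}\dq Y=\partial_{w_l}Y(w^+)$.

\noindent\underline{Step 1:} Discontinuities of the family $k=1$.
For small $\zeta$ the quotient $\dq T$ is positive and bounded away from zero, by \eqref{eq:S}. Hence \eqref{eq:RH} holds if
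\[
	s=-\frac1{\dq T},\qquad \dq c+\varepsilon\,\dq T\dq{Gf}=0 .
\]
The last equation takes values in the hyperplane $H$ of vectors with zero sum. At $\varepsilon=0$ it is solved by $\zeta=0$. Its derivative with respect to $\zeta$ has the columns $\partial_{z_l}c$, $l=2,\dots,n$, which form a basis of $H$. We obtain a smooth solution $\zeta$ which vanishes at $\varepsilon=0$.

\noindent\underline{Step 2:} Discontinuities of the families $k\ge2$.
We put $s=\varepsilon\tilde s$ and solve
\begin{equation}\label{eq:slow}
	\zeta_1+\varepsilon\tilde s\,\dq T=0,\qquad \dq{Gf}-\tilde s\,\dq c=0
\end{equation}
for $\zeta$ and $\tilde s$. At $\varepsilon=0$ the function $G=g(u):=u/S(hu)$ depends on $u$ only. By Lemma~\ref{lem:Temple}, $\zeta=0$ and $\tilde s=g\Lambda$ is then a solution.

At this solution the linearization of the first equation involves only $\zeta_1$. In the second equation, the derivative with respect to $\tilde s$ is a non-zero multiple of $\partial_{z_k}c(w^+)$. The derivative with respect to $\zeta_l$, $l\ne1,k$, is
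\[
	\big(g\,\partial_{z_l}f-g\Lambda\,\partial_{z_l}c\big)(w^+)=g\,\gamma^+\,(z_l-z_k^-)\,\partial_{z_l}c(w^+).
\]
Since $|z_l-z_k^-|\ge2r$, these $n-1$ vectors form a basis of $H$. We again obtain a smooth solution, with $\zeta=0$ at $\varepsilon=0$.

\noindent\underline{Step 3:} The sign of the density jump.
We return to $\varepsilon=\theta h>0$ and claim that $\dq{u\gamma}>0$. For $k=1$ we have $\dq{u\gamma}=\gamma+O(\varepsilon)$. Let $k\ge2$. As $T$ is a Lipschitz function of $u\gamma$, \eqref{eq:slow} gives $|\zeta_1|\le C\varepsilon|\dq{u\gamma}|$. Therefore
\[
	\dq{u\gamma}=u^+\dq\gamma+\gamma^-\zeta_1
\]
has the sign of $\dq\gamma$. By \eqref{eq:gamma}, $\partial_{z_l}\gamma=\theta\gamma/(1+\theta z_l)$. Since $\zeta=O(\varepsilon)$, it follows that $\dq\gamma\ge\theta/C$. The claim is proved. As $\psi(\rho)=hu\gamma$, the jump $[\rho]$ has the sign of $-\sigma$.

\noindent\underline{Step 4:} Definition of $\Phi_k$.
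For $\sigma\le0$ we put $\Phi_k(\sigma,w)=w^+$. These shocks satisfy the entropy inequality by Step~3 and Lemma~\ref{lem:waves}~\textit{(i)}.

At $\sigma=0$ the vector $\mathbf e_k+\zeta$ defines a smooth field of eigenvectors on $B^4$, written in the coordinates $w$. For $\sigma\ge0$ we let $\Phi_k(\sigma,\cdot)$ be its flow. By Step~3, $\rho$ has a negative derivative along this flow. Lemma~\ref{lem:waves}~\textit{(ii)} shows that it gives centred rarefactions. This proves \textit{(ii)}.

The function $\zeta/\varepsilon$ is smooth, with uniformly bounded derivatives. So on both sides of $\sigma=0$ the map $\Phi_k$ has the stated form with a smooth $X_k$. The two pieces agree to first order on $\{\sigma=0\}$, and \textit{(i)} follows.

\noindent\underline{Step 5:} Order of the waves.
By \eqref{eq:lambda} it suffices to compare the values of $s$ at the two edges adjacent to the common state. For a $1$-wave, $s\le-1/C$. For a $k$-wave with $k\ge2$, on either side of the common state, Lemma~\ref{lem:Temple} and Step~2 give
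\[
	s=\varepsilon\,g(u)\,\gamma\,(\hat z_k-\bar a)+O(\varepsilon^2).
\]
Here $u,\gamma,\bar a$ belong to the common state, and $\hat z_k$ is the $k$-th coordinate of one end state of the wave. Since $\hat z_l-\hat z_k\ge2r$ for $l>k$, we obtain \textit{(iii)}.
\end{proof}

\subsection{The Riemann solver and wave interactions}

For $\sigma\in\R^n$ let $\Phi(\sigma,w)$ be the result of applying $\Phi_1(\sigma_1,\cdot),\dots,\Phi_n(\sigma_n,\cdot)$ to $w$ in this order. If $w,w+\sigma\in B^2$, then
\[
	\Phi(\sigma,w)=w+\sigma+\varepsilon X(\sigma,w),\qquad X(0,w)=0,
\]
with $X$ uniformly bounded in $C^{1,1}$. Let $w^l,w^r\in B^{3/2}$. By the contraction principle there is a unique $\sigma=\sigma(w^l,w^r)$ with $w^l+\sigma\in B^2$ and $\Phi(\sigma,w^l)=w^r$. It satisfies
\begin{equation}\label{eq:solver}
	\sigma(w^l,w^r)=w^r-w^l+\varepsilon Y(w^l,w^r),\qquad \tfrac12|w^r-w^l|\le|\sigma|\le2|w^r-w^l|,
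\end{equation}
where $Y$ is uniformly bounded in $C^{1,1}$. By Proposition~\ref{prop:curves}, the $n$ waves form an entropy solution of the Riemann problem. We call it the \emph{fan} from $w^l$ to $w^r$.

For $\alpha,\beta\in\R^n$ we use Glimm's sum over approaching waves,
\[
	D(\alpha,\beta)=\sum_{i>j}|\alpha_i||\beta_j|+\sum_{k=1}^n\big(|\alpha_k||\beta_k|-(\alpha_k)_+(\beta_k)_+\big).
\]
It is subadditive in each argument, and $D(\alpha,\beta)\le|\alpha||\beta|$. The next estimate holds for waves of any size in the box, and it gains the factor $\varepsilon$.

\begin{proposition}\label{prop:interaction}
Let $\varepsilon$ be small and $w^l,w^m,w^r\in B^1$. Put $\alpha=\sigma(w^l,w^m)$ and $\beta=\sigma(w^m,w^r)$. Then
\[
	|\sigma(w^l,w^r)-\alpha-\beta|\le C_0\,\varepsilon\,D(\alpha,\beta).
\]
\end{proposition}

\begin{proof}
We keep $w^m$ fixed, and let each component of $\alpha'$ and $\beta'$ vary between zero and the corresponding component of $\alpha$ and $\beta$. Define the outer states $\tilde w^l,\tilde w^r$ by $\Phi(\alpha',\tilde w^l)=w^m$ and $\tilde w^r=\Phi(\beta',w^m)$. The first equation is solved by the contraction principle. These states differ from $w^m-\alpha'$ and $w^m+\beta'$ by $\varepsilon$ times functions bounded in $C^{1,1}$. Since $B^1$ is a box, they lie in $B^{3/2}$. By \eqref{eq:solver},
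\[
	E(\alpha',\beta')=\sigma(\tilde w^l,\tilde w^r)-\alpha'-\beta'
\]
has $C^{1,1}$ norm at most $C\varepsilon$.

Let $\alpha^i=(\alpha_1,\dots,\alpha_i,0,\dots,0)$ and $\beta^j=(0,\dots,0,\beta_j,\dots,\beta_n)$. We have $E(\alpha^i,\beta^j)=0$ if $i<j$, and also if $i=j$ and $\alpha_i,\beta_i\ge0$. Indeed, in these cases the two fans together already form one fan. In particular $E$ vanishes if one of its arguments is zero. So $E(\alpha,\beta)$ is the sum over $i,j=1,\dots,n$ of the mixed differences
\[
	E(\alpha^i,\beta^j)-E(\alpha^{i-1},\beta^j)-E(\alpha^i,\beta^{j+1})+E(\alpha^{i-1},\beta^{j+1}).
\]
Each of them is bounded by $C\varepsilon|\alpha_i||\beta_j|$. It vanishes if $i<j$, or if $i=j$ and $\alpha_i,\beta_i\ge0$. The remaining products $|\alpha_i||\beta_j|$ add up to $D(\alpha,\beta)$.
\end{proof}

We enlarge $C_0$ so that also $|X_k(\sigma,w)|\le C_0|\sigma|$ for all $k$.

\section{Existence for the Cauchy Problem}

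\subsection{Uniform bounds}

We use Glimm's scheme \cite{Gl} with the fans of Section 5. The total variation is large, so it does not keep the approximations inside the box. We therefore combine the Glimm functional with an approximate maximum principle for each coordinate $w_k$. For sup-norm estimates in the case of small total variation, see Young \cite{Yo}.

A \emph{chain} is a finite sequence of states $w^0,\dots,w^N\in B^1$. Its fans are $\sigma^\mu=\sigma(w^{\mu-1},w^\mu)$. We put
\[
	\mathcal V=\sum_\mu|\sigma^\mu|,\qquad \mathcal Q=\sum_{\mu<\mu'}D(\sigma^\mu,\sigma^{\mu'})\le\tfrac12\mathcal V^2 .
\]
We consider two operations. An \emph{insertion} adds, between two neighbours, a state that occurs in the fan joining them. A \emph{deletion} removes one state other than $w^0$ and $w^N$.

\begin{proposition}\label{prop:chain}
Let $\varepsilon$ be small. Consider a chain in $B^0$ with $\mathcal V=\mathcal V_0$ and
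\begin{equation}\label{eq:chainsmall}
	C_0\,\varepsilon\,\mathcal V_0\le\min\{1/4,\ r/2\}.
\end{equation}
After any finite sequence of insertions and deletions, all states lie in $B^1$ and $\mathcal V\le2\mathcal V_0$.
\end{proposition}

\begin{proof}
For a node $m$ of a chain and a family $k$, let
\[
	A_k^m=\sum_{\mu\le m}\ \sum_{j>k}|\sigma_j^\mu|+\sum_{\mu>m}\ \sum_{j<k}|\sigma_j^\mu| .
\]
This is the strength of the waves of the other families which approach a $k$-characteristic starting at that node. We define
\[
	\mathcal P_k^\pm=\max_m\big(\pm w_k^m+C_0\,\varepsilon A_k^m\big).
\]
We argue by induction on the number of operations.

\noindent\underline{Step 1:} Insertions.
The new state cuts a fan either between two waves or inside a rarefaction. By Proposition~\ref{prop:curves}~\textit{(ii)} and the uniqueness of $\sigma(\cdot,\cdot)$, the two parts are the new fans. They do not approach each other. So $\mathcal V$, $\mathcal Q$ and the numbers $A_k^m$ of the old nodes do not change.

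Suppose that the new state lies to the left of the $k$-wave of the fan. It is separated from its left neighbour only by waves of families $j<k$, say of total strength $b$. Compared with that neighbour, $A_k$ is smaller by $b$, and $w_k$ differs by at most $C_0\varepsilon b$. So $\pm w_k+C_0\varepsilon A_k$ is not larger than at that neighbour. If the new state lies to the right of the $k$-wave, we compare with the right neighbour in the same way. Inside a $k$-rarefaction, $A_k$ is constant and $w_k$ lies between its values at the two edges. Hence $\mathcal P_k^\pm$ does not increase.

\noindent\underline{Step 2:} Deletions.
Two neighbouring fans $\alpha,\beta$ are replaced by $\alpha+\beta+E$. By Proposition~\ref{prop:interaction}, $|E|\le C_0\varepsilon D$ with $D=D(\alpha,\beta)$. The induction hypothesis and \eqref{eq:chainsmall} give $C_0\varepsilon\mathcal V\le\frac12$. Using the subadditivity of $D$, we find for the increments
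\[
	\Delta\mathcal V\le C_0\varepsilon D,\qquad \Delta\mathcal Q\le-D+\mathcal V\,|E|\le-\tfrac12D,\qquad \Delta\mathcal P_k^\pm\le C_0\varepsilon|E|\le C_0^2\varepsilon^2D .
\]

\noindent\underline{Step 3:} Summation.
Since $\mathcal Q\ge0$, the sum of $D$ over all deletions so far is at most $\mathcal V_0^2$. Hence
\[
	\mathcal V\le\mathcal V_0+C_0\varepsilon\mathcal V_0^2\le2\mathcal V_0 .
\]
For every node,
\[
	\pm w_k^m\le\mathcal P_k^\pm\le\max_{B^0}(\pm w_k)+C_0\varepsilon\mathcal V_0+(C_0\varepsilon\mathcal V_0)^2\le\max_{B^0}(\pm w_k)+r .
\]
So all states lie in $B^1$.
\end{proof}

\subsection{Convergence of the scheme}

We use the consistency theorem for the random choice method, due to Glimm \cite{Gl} and, for the entropy inequality, to Lax \cite{La}; see also \cite[Section~13.2]{Da}. It states the following. Suppose that the approximations are built from self-similar entropy solutions of Riemann problems, under the CFL condition with a fixed mesh ratio. Suppose also that they exist for all times, with range in a fixed compact set and with uniformly bounded total variation in $x$. Then, for a suitable sequence of mesh sizes and almost every sampling sequence, a subsequence converges in $L^1_{\mathrm{loc}}$ to an entropy solution. Smallness of the variation is not used in this part of the theory.

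\begin{proof}[Proof of Theorem~\ref{thm:Cauchy}]
We approximate $U_0$ in $L^1_{\mathrm{loc}}$ by step functions on the mesh which have finitely many jumps, take values of $U_0$, and do not increase $V_0$. Their values form chains in $B^0$. By \eqref{eq:solver} we have $\mathcal V_0\le CV_0$. If $\delta$ is small, then \eqref{eq:small} implies \eqref{eq:chainsmall} and all the smallness conditions on $\varepsilon$ in Section 5.

The wave speeds are bounded on $B^5$, so we can fix a mesh ratio that satisfies the CFL condition. In one step of the scheme, a state is sampled from each fan, and the sampled states replace the old ones. On the level of chains, this is a finite sequence of insertions followed by a finite sequence of deletions.

By Proposition~\ref{prop:chain}, the scheme is defined for all times and all sampling sequences. Every state in a fan could be inserted, so the approximations take their values in $B^1$. Their total variation in the coordinates $w$ is at most $CV_0$. The consistency theorem now gives an entropy solution with values in $B^1$ and $\TV w(t)\le CV_0$. The bounds in the theorem follow from $\psi(\rho)=hu\gamma$ and $\rho_i=c_i/S(hu\gamma)$.
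\end{proof}

\section{Outlook}

\subsection{The Cauchy problem for general data}
Theorem~\ref{thm:Riemann} provides an entropy solution for every pair of states in $\Sigma$. What is missing for a general existence theorem is compactness. The count of monotonicity intervals in Section 3 relies on self-similarity. The estimates of Section 5 use the distance between the roots $z_k$, which can tend to zero when a class disappears. New ideas seem necessary to remove \eqref{eq:small} or to admit absent classes.

\subsection{Uniqueness}
We do not know whether the self-similar entropy solution is unique under \ref{A2}, or whether the solutions of Theorem~\ref{thm:Cauchy} depend Lipschitz continuously on the data in $L^1$. Without \ref{A2}, a single entropy inequality does not determine the solution even for $n=1$. In that case the natural question is whether the solutions of \eqref{eq:relax} have only one limit as $\nu\to0$.

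\end{document}
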